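\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dolph's condition at higher eigenvalues]
{Failure of Dolph's condition on the potential at higher eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic question of nonresonance theory, which originates in Dolph's work of 1949, is whether the Dirichlet problem for $\Delta u+f(u)+h=0$ must be solvable when $2F(s)/s^2$, with $F'=f$, lies asymptotically strictly between two consecutive eigenvalues. We prove that the answer is negative in every dimension $N\geq2$, even if $h=0$ and $f$ is real analytic, increasing and globally Lipschitz. The proof combines a reduction to two variables on thin domains with a Nash--Moser iteration. For the same class of nonlinearities the answer is positive in dimension one.
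\end{abstract}
\maketitle

\section{Introduction}

\noindent Dolph's classical theorem \cite{dolph} for the boundary value problem
\begin{equation}\label{P}
\Delta u+f(u)+h=0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\real^N$ is a bounded domain and $f$ is continuous, provides a solution for every $h\in L^2(\Omega)$ if
\begin{equation}\label{point}
\lambda_n<\liminf_{|s|\to\infty}\frac{f(s)}s\leq\limsup_{|s|\to\infty}\frac{f(s)}s<\lambda_{n+1}.
\end{equation}
Here $\lambda_1<\lambda_2\leq\ldots$ are the Dirichlet eigenvalues of $-\Delta$, repeated according to multiplicity. Much of the later theory asks to what extent it is enough to avoid the spectrum on average. Averages in the space variable lead to Lyapunov inequalities. At higher eigenvalues, Ca\~nada and Villegas \cite{cv} found the optimal $L^1$ inequality for the Neumann problem on an interval. They deduced existence and uniqueness theorems in which the derivative of the nonlinearity may cross many eigenvalues.

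On the other hand, averages in the variable $s$ lead to the potential $F(s)=\int_0^sf$. Below the first eigenvalue this idea is successful: by Hammerstein's theorem \cite{ham}, under a growth restriction on $f$, the inequality $\limsup 2F(s)/s^2<\lambda_1$ implies solvability. At higher eigenvalues the corresponding condition is
\begin{equation}\label{D}
\lambda_n<\liminf_{|s|\to\infty}\frac{2F(s)}{s^2}\leq\limsup_{|s|\to\infty}\frac{2F(s)}{s^2}<\lambda_{n+1}.
\end{equation}
It gives the energy functional the geometry of a saddle. Dolph obtained solutions from a condition of this kind together with a supplementary hypothesis, and the later existence theorems known to us also contain one. It may be a one-sided bound on the difference quotients of $f$ (\cite{castro}), a convexity assumption (\cite{mw}), or (\ref{point}) with weak inequalities (\cite{co}, \cite{dso}). For ordinary differential equations see \cite{diz}, \cite{fonda} and \cite{hoz}. As far as we know, it has remained open whether (\ref{D}) suffices by itself, even for $f$ of linear growth.

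In this article we show that it does not. For each $N\geq2$ we construct a smooth bounded domain and a real analytic function $f$ satisfying (\ref{D}) and
$$\lambda_{n-1}<\inf f'\leq\sup f'<\lambda_{n+2},$$
such that (\ref{P}) with $h=0$ has no solution (Theorem \ref{main}). The asymptotic values of $2F(s)/s^2$ can be confined to an arbitrarily small fraction of the gap $(\lambda_n,\lambda_{n+1})$.

The second section contains the construction. If $\lambda_n$ and $\lambda_{n+1}$ are very close, solutions correspond to critical points of a function of two variables which is comparable at infinity to $xy$. We arrange that, near an oscillating curve going to infinity, this function is $x\eta^3-a\eta$ in suitable coordinates, up to small terms. This is a variant of Broughton's polynomial without critical points \cite{br}. The main difficulty is that the quadratically growing part must vanish exactly to third order along the whole curve. We achieve this by a Nash--Moser iteration with quadratic error, in the manner of \cite{moser}, \cite{ze} and \cite{hamilton}. Its key estimate, Lemma \ref{linear}, comes from an analysis of the extrema of approximate solutions on their nodal domains. We also borrow the approximation of thin domains by Schr\"odinger operators (see \cite{de}) and the preservation of a multiple eigenvalue by transversality (see \cite{cdv}).

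In the last section we check that the result cannot be pushed further in two natural directions. For nonlinearities such as ours, (\ref{D}) does imply solvability if $N=1$, for Dirichlet and for Neumann conditions. It also does so in every dimension if $2F(s)/s^2$ has a limit.

\section{Dolph's condition at higher eigenvalues}

Solutions of (\ref{P}) are understood in the weak sense, in $H^1_0(\Omega)$. Our main result is the next theorem.

\begin{theorem}\label{main}
Let $N\geq2$ and $0<\kappa<1$. There exist a bounded domain $\Omega\subset\real^N$ with $C^\infty$ boundary, an index $n\geq2$, a number $\lambda\in(\lambda_n,\lambda_{n+1})$ and a real analytic function $f:\real\to\real$ such that:
\begin{enumerate}
\item $\lambda_{n-1}<\inf f'\leq\sup f'<\lambda_{n+2}$.
\item $\displaystyle\limsup_{|s|\to\infty}|2F(s)/s^2-\lambda|\leq\kappa\min\{\lambda-\lambda_n,\lambda_{n+1}-\lambda\}$.
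\item The problem $\Delta u+f(u)=0$ in $\Omega$, $u=0$ on $\partial\Omega$, has no solution.
\end{enumerate}
\end{theorem}

\begin{proof}
We use eight lemmas. The first four construct a limit problem, and the others transfer it to a domain.

Write $e_\theta=(\cos\theta,\sin\theta)$, $z=(x,y)=re_\theta$, $\tau=\log r$ and $\mu=1/3$. The real cube root is $s^{1/3}$, and $s_+^\zeta$ is zero for $s\leq0$. Let $\omega$ be a large number and put
$$\T=\real/(2\pi/\omega)\mathbb Z,\qquad Z_\nu=\{\nu+ij\omega:j=1,2,3\},\qquad Z=Z_2\cup Z_\mu.$$
A function of $z$ has \emph{degree} $\nu$ if its product with $r^{-\nu}$ is $2\pi/\omega$-periodic in $\tau$. For $x>0$ let $X=\omega\tau$, $Y=\omega\tan\theta$, and
$$\Sigma=\{x>0,\ |Y|\leq2\},\qquad\Gamma=\{x>0,\ Y=\cos X\}.$$
The curve $\Gamma$ is a graph $\theta=\gamma^0(\tau)$ with $|(\gamma^0)'|\leq1$. We begin with the function of two variables that we wish to realize.

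\begin{lemma}\label{model}
For all large $\omega$ there are smooth functions $\Phi_2^0,\Phi_\mu^0$ on $\real^2\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item They have the form
$$\Phi_2^0=xy-\re\sum_{\zeta\in Z_2}r^\zeta k_\zeta(\theta),\qquad
\Phi_\mu^0=r^\mu\sin\theta+\re\sum_{\zeta\in Z_\mu}r^\zeta k_\zeta(\theta),$$
where $k_\zeta$ is supported in $|\theta|\leq C/\omega$ and $|k_\zeta^{(l)}|\leq C\omega^{l-1}$ for $l\leq5$, with $C$ independent of $\omega$.
\item $\nabla\Phi_2^0\neq0$ off $\Gamma$, $\partial_y\Phi_\mu^0>0$, and $\Phi_2^0-\Phi_\mu^0$ has no critical point.
\item In $\Sigma$ we have $\Phi_2^0=x\eta^3$ and $\Phi_\mu^0=a\eta+E\eta^3$. Here $a>0$ is a constant, $\eta$ and $E$ are smooth of degrees $1/3$ and $-2/3$, $\eta_y>0$, and $\{\eta=0\}=\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi^0=(Y-\cos X)^3/(Y^2+3/2)$ is a trigonometric polynomial of order three in $X$, with mean value $Y$, and
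$$\phi^0_Y=\frac{(Y-\cos X)^2(Y^2+2Y\cos X+9/2)}{(Y^2+3/2)^2}.$$
Also $\phi^0-Y$ is bounded and $\phi^0_Y\to1$ as $|Y|\to\infty$. Let $\chi$ be a cutoff function equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Fix $Y_0\geq2$ so large that $\phi=Y+\chi(Y/Y_0)(\phi^0-Y)$ satisfies $\phi_Y>0$ off $\Gamma$. On $\Sigma'=\{x>0,\ |Y|\leq3Y_0\}$ we have $|\phi|+|\phi_X|\leq C\phi_Y$.

Put $P=x\phi/\omega$ in $\Sigma'$ and $P=y$ elsewhere. In $\Sigma'$,
\begin{equation}\label{Pest}
P_y=(1+O(\omega^{-1}))\phi_Y,\qquad|P_x|\leq CP_y,\qquad|P|\leq C\omega^{-1}rP_y.
\end{equation}
It follows that $\nabla(xP)\neq0$ and $\partial_y(r^{-2/3}P)>0$ off $\Gamma$.

Let $A=x-r^{-2/3}$. In $\Sigma'$ we have $A_x>0$ and $|A_y|\leq CA_x/\omega$. By (\ref{Pest}), $\nabla A$ and $\nabla P$ are independent in $\Sigma'\setminus\Gamma$. As $P\neq0$ there, $\nabla(AP)\neq0$. Outside $\Sigma'$ we have $\partial_x(AP)=yA_x\neq0$ if $x>0$, and $\partial_y(AP)\leq x-r^{-2/3}/3<0$ if $x\leq0$. The term $xP$ dominates for large $r$, and $r^{-2/3}P$ for small $r$. Hence
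\begin{equation}\label{off}
|\nabla(AP)|\geq c_\omega(r+r^{-2/3})\quad\mbox{outside }\Sigma.
\end{equation}

For $|Y|\leq3$ put $\eta=P^{1/3}$ and $E_1=(x/\omega)^{-2/3}(Y^2+3/2)^{-1/3}$. These functions are smooth, $\eta_y>0$, and
$$\eta-E_1P=(x/\omega)^{1/3}(Y^2+3/2)^{-1/3}(Y-\cos X-\phi).$$
The last factor has mean value zero in $X$. Define
$$\Phi_2^0=xP,\qquad\Phi_\mu^0=r^{-2/3}P+a\chi(Y)(\eta-E_1P),\qquad0<a\leq\omega^{-2/3},$$
where the last term is extended by zero. Then (1) and (3) hold. On $\Gamma$ the $y$-derivative of the last term is $a\eta_y>0$, so $\partial_y\Phi_\mu^0>0$ everywhere if $a$ is small. For small $a$, (\ref{off}) excludes critical points outside $\Sigma$. In $\Sigma$,
$$\Phi_2^0-\Phi_\mu^0=\tilde A\eta^3-a\eta,\qquad\tilde A=A+aE_1.$$
Since $|\eta_x|\leq C\eta_y$ and $|\nabla E_1|\leq C_\omega A_x$, the functions $(\tilde A,\eta)$ are local coordinates for small $a$. The two partial derivatives $\eta^3$ and $3\tilde A\eta^2-a$ have no common zero.
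\end{proof}

We say that a pair $(\Phi_2,\Phi_\mu)$ of functions on $\Sigma$, of degrees $2$ and $\mu$, is \emph{degenerate} along a periodic graph $\theta=\gamma(\tau)$ if
\begin{equation}\label{deg}
\Phi_2=\partial_\theta\Phi_2=\partial_\theta^2\Phi_2=\Phi_\mu=0\quad\mbox{on this graph.}
\end{equation}
Perturbations which respect (\ref{deg}) create no critical points near infinity.

\begin{lemma}\label{far}
Let $(\Phi_2^j,\Phi_\mu^j)\to(\Phi_2^0,\Phi_\mu^0)$ in $C^5_{\rm loc}(\Sigma)$ be pairs which are degenerate along graphs $\gamma^j$ converging uniformly to $\gamma^0$. Suppose that $|\nabla\cR^j|\leq Cr^{-7/4}$ for $r\geq2$. Then there is no sequence $z_j\in\Sigma$, with $|z_j|\to\infty$, such that $z_j$ is a critical point of $\Phi_2^j-\Phi_\mu^j+\cR^j$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $\gamma^j\to\gamma^0$ in $C^3$. By Taylor's formula, $\Phi_2^j=x(\eta^j)^3$ and $\Phi_\mu^j=\eta^jB^j$, where $\eta^j$ and $B^j$ have degrees $1/3$ and $0$ and converge in $C^1_{\rm loc}$ to $\eta$ and $a+E\eta^2$. Use $(x,\eta^j)$ as coordinates and drop the index. At $z_j$,
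$$3x\eta^2=B+\eta B_\eta+O(x^{-13/12}),\qquad\eta^3=\eta B_x+O(x^{-7/4}).$$
The first right-hand side is bounded, so $x^{-1/3}\eta\to0$. Consequently $B\to a$, $\eta B_\eta\to0$ and $xB_x\to0$ along $z_j$. The first equation now gives $x\eta^2\to a/3$. Multiplying the second by $x/\eta$, we get $x\eta^2=xB_x+O(x^{-1/4})\to0$, a contradiction.
\end{proof}

Next we represent $\Phi_2^0$ and $\Phi_\mu^0$ by means of eigenfunctions. Let $S\subset\real^N$ be the unit circle, with angle $\vartheta$, if $N=2$. If $N\geq3$, let
$$S=\{(\cos\vartheta,(R+\sin\vartheta)\mathbf e):\vartheta\in\real,\ \mathbf e\in\mathbb S^{N-2}\},\qquad R\geq N.$$
Functions independent of $\mathbf e$ are called invariant; for $N=2$ all functions are. For them the area element is a multiple of $\varpi\,d\vartheta$, and $\Delta_S=\varpi^{-1}\partial_\vartheta\varpi\partial_\vartheta$, where $\varpi=(1+R^{-1}\sin\vartheta)^{N-2}$.

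Let $L\in\mathbb N$ and let $t(\alpha)$ be a smooth function on $\mathcal A=\real/2\pi L\mathbb Z$. Identify $\mathcal A$ with the $\vartheta$-circle by $d\vartheta={\rm const}\cdot\varpi e^{2t}d\alpha$, $\vartheta(0)=0$. For the closed curve $\Xi=e^te_\alpha$ the quantity $\varpi\det(\Xi,\partial_\vartheta\Xi)$ is constant. Therefore
$$\Delta_S\Xi=W_t\Xi$$
for a smooth invariant function $W_t$. On $M=\mathcal A\times[0,\pi]$ put
\begin{equation}\label{limit}
\xi=e^te_\alpha\sin\beta,\quad dm=L^{-1}\varpi^2e^{2t}\,d\alpha\,d\beta,\quad K[G](z)=\int_MG(z\cdot\xi)\,dm.
\end{equation}
We also write $U=\cos\alpha\sin\beta$ and $I_j=(j\pi-\pi/2,j\pi+\pi/2)$, $0\leq j<2L$.

\begin{lemma}\label{curve}
Let $\sigma_*>0$. For all large $\omega$ there are $L$, $R$, $c_0>0$ and a smooth function $t=t^0$, with $|t^0|\leq4$, such that the following holds for
$$G_2^0=\omega^{-1/4}\re\sum_{\zeta\in Z_2}s_+^\zeta,\qquad G_\mu^0=c_0s^{1/3}+\omega^{-1/4}\re\sum_{\zeta\in Z_\mu}s_+^\zeta.$$
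\begin{enumerate}
\item $\Phi_2^0=xy-K[G_2^0]$ and $\Phi_\mu^0=K[G_\mu^0]$.
\item By a smooth variation of $t$ one can give arbitrary smooth first variations to the six functions $r^{-\zeta}K[s_+^\zeta]$ of $\theta$, $\zeta\in Z$, while $K[s^{1/3}]$ is stationary.
\item $\partial_yK[s(1+s^2)^{-1/3}]\geq c(1+r)^{-2/3}$ in $\real^2$, with $c>0$.
\item If $e_\theta\in\Sigma$, the function $\psi(\alpha)=t^0(\alpha+\theta)+\log|\cos\alpha|$ has exactly one critical point $\alpha_j$ in each $I_j$. Moreover $\psi''(\alpha_j)<0$, $|\tan\alpha_j|<1/2$, $\tan\alpha_1-\tan\alpha_0>1/5$, and
$$\tfrac12<|\psi''(\alpha_j)|<2\quad(j=0,1),\qquad\sum_{j\geq2}|\psi''(\alpha_j)|^{-1/2}<\sigma_*.$$
\item The kernel of $-\Delta_S+W_{t^0}$ is spanned by the components of $\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first four steps we take $\varpi=1$.

\emph{Step 1: the required moments.} We have $K[s_+^\zeta]=r^\zeta I(\zeta)\,\mathcal C_\zeta m_\zeta$, where
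$$I(\zeta)=\int_0^\pi\sin^\zeta\beta\,d\beta,\qquad m_\zeta(\alpha)=\frac1L\sum_{l=0}^{L-1}(\varpi^2e^{(2+\zeta)t})(\alpha+2\pi l),$$
and $\mathcal C_\zeta$ is convolution with $(\cos\alpha)_+^\zeta$ on $\real/2\pi\mathbb Z$. By Stirling's formula, $|I(\zeta)|\geq c\,\omega^{-1/2}$ on $Z$. The operator $\mathcal C_\zeta$ extends analytically to all nonreal $\zeta$. By Cauchy's cosine integral, it multiplies $e^{il\alpha}$ by
$$\frac{2^{-\zeta}\pi\,\Gamma(\zeta+1)}{\Gamma(1+\frac{\zeta+l}2)\,\Gamma(1+\frac{\zeta-l}2)},$$
where $\Gamma(\cdot)$ is Euler's function. The reflection formula then gives
$$(\mathcal C_\zeta^{-1}k)(\alpha)=\frac{\zeta+1}{2\pi\sin\pi\zeta}\Big[\cos(\pi\zeta)\,(\mathcal C_{-\zeta-2}k)(\alpha)+(\mathcal C_{-\zeta-2}k)(\alpha+\pi)\Big].$$
Lemma \ref{model}(1) implies $|(\mathcal C_{-\zeta-2}k_\zeta)(\alpha)|\leq C\omega^{-2}$. This is immediate if $|\cos\alpha|\geq1/2$. Otherwise take $\cos(\alpha-\theta)$ as the variable and integrate by parts four times; each derivative of $k_\zeta$ is compensated by a denominator of modulus at least $\omega$. The same applies to $k_\zeta'/\omega$. Thus $m_\zeta^*=\omega^{1/4}I(\zeta)^{-1}\mathcal C_\zeta^{-1}k_\zeta$ satisfies
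\begin{equation}\label{mstar}
|m_\zeta^*|+\omega^{-1}|(m_\zeta^*)'|\leq C\omega^{-1/4},\qquad\zeta\in Z.
\end{equation}
For small $\sigma>0$ put
$$B(\alpha)=\tfrac37\log\Big(5+\sin\alpha-2\sqrt{\sin^2\alpha+\sigma^2}\Big)\in[0,1],$$
$\bar m=\int_0^1e^{7s/3}ds$ and $m_\mu^*=\bar me^{7B/3}$. Then $m_\mu^*(\alpha)-m_\mu^*(\alpha+\pi)=2\bar m\sin\alpha$. So (1) holds, with a suitable $c_0>0$, provided that
\begin{equation}\label{mom}
m_\zeta=m_\zeta^*\quad\mbox{for all }\zeta\in Z'=Z\cup\{\mu\}.
\end{equation}

\emph{Step 2: a curve with these moments.} Consider on $[0,1]$ the real functions $1$, $e^{7s/3}$, and the real and imaginary parts of $e^{(2+\zeta)s}$, $\zeta\in Z$. Their Gram matrix is uniformly invertible for large $\omega$, and its entries between oscillating and nonoscillating functions are $O(\omega^{-1})$. Let $\bm=(\bm_\zeta)\in\mathbb C^Z\times\real$ be at distance $O(\omega^{-1/4})$ from $(0,\bar m)$. The span of these functions contains a unique density with integral $1$ whose integrals against $e^{(2+\zeta)s}$ are $\bm_\zeta$, $\zeta\in Z'$. This density is $1+O(\omega^{-1/4})$. Let $T(\cdot,\bm):[0,1]\to[0,1]$ be the inverse of its primitive. Then
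\begin{equation}\label{quant}
\int_0^1e^{(2+\zeta)T(s,\bm)}ds=\bm_\zeta\ \ (\zeta\in Z'),\qquad\partial_{\bm_\zeta}T=O(\omega^{-1})\ \ (\zeta\in Z).
\end{equation}

Fix smooth functions $0\leq\chi\leq1$ and $t_*$ such that $1-\chi$ and $t_*$ have compact support in $I_0\cup I_1$, $|\chi'|\leq|\tan\alpha|/10$ and $|t_*'|\leq1/2$. On the part of $I_j$ where $|\tan\alpha|\leq1$, $j=0,1$, we require $\chi=0$ and $t_*'=j/4$. Such a $\chi$ exists because $\tan\alpha$ is not integrable. We look for $t$ in the form
\begin{equation}\label{spiral}
t(\alpha)=\chi(\alpha)\Big[B+T\Big(\frac\alpha{2\pi L},\bm\Big)\Big]+t_*(\alpha),\qquad0\leq\alpha\leq2\pi L,
\end{equation}
with $\bm$ a $2\pi$-periodic function of $\alpha$. Then $t$ is smooth on $\mathcal A$ and $|t|\leq3$.

For the moment regard $(\alpha,B,\bm)$ as independent variables, with $B\in[0,1]$. Apart from two terms, $e^{-(2+\zeta)B}m_\zeta$ is a Riemann sum for the integral in (\ref{quant}). As $L\to\infty$, it therefore converges in $C^1$ to $\bm_\zeta$. By the implicit function theorem, for large $L$ the system (\ref{mom}) has a smooth solution $\bm(\alpha,B)$. It converges in $C^1$ to the function with components $m_\zeta^*(\alpha)e^{-(2+\zeta)B}$, $\zeta\in Z$, and $\bar m$. Fix $L$ large, independently of $\sigma$, and substitute $B=B(\alpha)$. This proves (1). The derivative of the moments with respect to $\bm$ is invertible for each $\alpha$, and $\mathcal C_\zeta$ is invertible on smooth functions for $\zeta\in Z$. This proves (2).

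\emph{Step 3: critical points.} By (\ref{mstar}) and (\ref{quant}), the term $T$ in (\ref{spiral}), as a function of $(\alpha,B)$, has first derivatives $O(\omega^{-1/4})$. Its second derivatives are bounded independently of $\sigma$. By direct calculation, $B'$ is uniformly bounded. Where $|\sin\alpha|\geq2\sigma$, its sign is opposite to that of $\tan\alpha$ and $|B'|\geq|\cos\alpha|/15$. Where $|\sin\alpha|\leq2\sigma$, we have $B''\leq-c/\sigma$.

After a translation by $\theta=O(\omega^{-1})$, the critical points solve $t'(\alpha)=\tan(\alpha-\theta)$. There is none with $|\tan\alpha|\geq1$, because there $t'$ is bounded and $|\chi'(B+T)+t_*'|\leq0.7|\tan\alpha|$. In the rest of $I_0$ and $I_1$ the function $t$ is affine, with slope $0$ and $1/4$ respectively. In the rest of $I_j$, $j\geq2$,
$$t'=(1+O(\omega^{-1/4}))B'+O(\omega^{-1/4}),\quad t''=(1+O(\omega^{-1/4}))B''+O_{\omega,L}(1).$$
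So the critical points satisfy $|\sin\alpha|\leq2\sigma$, and there $t''\leq-c'/\sigma$. Taking $\sigma$ small gives (4).

\emph{Step 4: proof of (3).} Let $g_0$ be the derivative of $s(1+s^2)^{-1/3}$. It is even and comparable to $(1+|s|)^{-2/3}$. The logarithmic derivative of $t\mapsto e^{3t}g_0(se^t)$ lies in $[1/3,5]$. Hence, for large $L$ and uniformly in $s$, the mean of $e^{3t}g_0(se^t)$ over the points $\alpha+2\pi l$ equals
$$(1+O(\omega^{-1/4}))\int_{B(\alpha)}^{B(\alpha)+1}e^{3t}g_0(se^t)\,dt.$$
Also $B(\alpha)-B(\alpha+\pi)\geq c\sin\alpha$ on $[0,\pi]$. Pairing $\alpha$ with $\alpha+\pi$, we obtain
$$\int_Mg_0(z\cdot\xi)\xi_2\,dm\geq\int_0^\pi\!\!\int_0^\pi(c\sin^2\alpha-C\omega^{-1/4})\,g_0(z\cdot e_\alpha\sin\beta)\sin\beta\,d\alpha\,d\beta.$$
The integrals with the weights $\sin^2\alpha$ and $1$ are both comparable to $(1+r)^{-2/3}$. This proves (3). If $N=2$, (5) is automatic, since the equation is of second order.

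\emph{Step 5: $N\geq3$.} The preceding steps correspond to $1/R=0$. Let $T_l$ be the derivatives of (\ref{spiral}) with respect to the real components of $\bm$. Replace $t$ by $t+\sum q_lT_l$, with $2\pi$-periodic functions $q_l$. The moments are analytic functions of $(q,1/R)\in C^2\times\real$ with values in $C^2$. Their derivative in $q$ at the origin is multiplication by an invertible matrix function. So (\ref{mom}) has a small solution $q$, analytic in $1/R$. Since $\vartheta(\alpha)$ has one more derivative than $t$, this solution is smooth, and so are the solutions of the linearized system with smooth data. Hence (1) and (2) hold for large $R$. The conclusion of Step 3 and the estimates of Step 4 persist.

The invariant part of the kernel in (5) is two-dimensional. On spherical harmonics of degree $l\geq1$ in $\mathbf e$, the potential $l(l+N-3)(R+\sin\vartheta)^{-2}$ is added to the operator. The Hill discriminant of the resulting periodic equation is analytic in $1/R$. For fixed $l$ and very large $R$ there is no kernel: a small positive potential raises the double eigenvalue $0$ and brings no other eigenvalue to $0$. Thus each $l$ excludes only countably many values of $R$, and we choose $R$ outside their union.
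\end{proof}

The number $\sigma_*$ will be an absolute constant, specified in Lemma \ref{linear}. The bounds on $t^0$ and $R$ give an absolute constant $C_1$ such that
\begin{equation}\label{gram}
\int(z\cdot\xi)^2dm<C_1|z|^2\qquad(z\neq0).
\end{equation}
We now fix $\omega$, large enough that also $8C_1\omega^{-1/4}\leq\kappa$, and the objects of Lemma \ref{curve}. From here on constants may depend on them. Note that, for $b>1$,
\begin{equation}\label{small}
\int_M(1+r|U|)^{-b}\,d\alpha\,d\beta\leq C_b\,r^{-1}\log r\qquad(r\geq2).
\end{equation}
The next lemma removes the singularity at $s=0$.

\begin{lemma}\label{flat}
There is $G^\flat\in C^\infty(\real)$ such that $xy-K[G^\flat]$ has no critical point in $\real^2$ and, for all $k$ and $s\neq0$,
\begin{equation}\label{tail}
|(s\partial_s)^k(G^\flat-G_2^0-G_\mu^0)|\leq C_k(1+|s|)^{-5/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_j(s)=\chi(j^{-1}\log s)$, where $0\leq\chi\leq1$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Put $r_j=e^{-2j-4}$, $s_j=r_j/j$ and
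$$G^j=c_0s(s^2+s_j^2)^{-1/3}+\omega^{-1/4}\chi_j(s)\re\sum_{\zeta\in Z}s_+^\zeta.$$
Then (\ref{tail}) holds uniformly in $j$. For $r\leq r_j$ only the first term contributes to $K[G^j]$. By scaling, Lemma \ref{curve}(3) gives $\partial_yK[G^j]\geq c(s_j+r)^{-2/3}>r$ there, if $j$ is large.

Uniformly for $r\geq r_j$, the first term contributes $\nabla(r^\mu\sin\theta)+o(1)r^{-2/3}$ to $\nabla K[G^j]$, by dominated convergence. Since $|\chi_j(s)-\chi_j(r)|\leq C|\log(s/r)|/j$ and $|s\chi_j'|\leq C/j$,
$$\nabla K[\chi_js_+^\zeta]=\chi_j(r)\nabla K[s_+^\zeta]+O(j^{-1}r^{\re\zeta-1}).$$
Therefore
$$\partial_yK[G^j]=\chi_j(r)\partial_y\Phi_\mu^0+(1-\chi_j(r))\partial_y(r^\mu\sin\theta)+o(1)r^{-2/3}+O(r).$$
Both derivatives on the right are at least $cr^{-2/3}$. So, for large $j$, $xy-K[G^j]$ has no critical point in a fixed disc around $0$. On compact subsets of $\real^2\setminus\{0\}$ its gradient converges to $\nabla(\Phi_2^0-\Phi_\mu^0)$, which does not vanish.

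Finally let $\cR^j=K[G_2^0+G_\mu^0-G^j]$. After the translation $\alpha\mapsto\alpha+\theta$ we have $z\cdot\xi=rUe^{t(\alpha+\theta)}$. Differentiating in $(\tau,\theta)$ and using (\ref{tail}) and (\ref{small}), we get $|\nabla\cR^j|\leq Cr^{-2}\log r$ for $r\geq2$. Critical points tending to infinity are excluded outside $\Sigma$ because $|\nabla\Phi_2^0|\geq cr$ there, and inside $\Sigma$ by Lemma \ref{far}. Take $G^\flat=G^j$ with $j$ large.
\end{proof}

We turn to the domains. Let $t_p=t^0+\sum_\iota p_\iota t_\iota$, where the finitely many smooth functions $t_\iota$ will be chosen in Lemma \ref{nash}.

\begin{lemma}\label{thin}
For all sufficiently small $\delta>0$, $|\eps|$ and $|p|$ there are a smooth bounded invariant domain $\Omega\subset\real^N$, a constant multiple $dm$ of Lebesgue measure, and invariant functions $\xi=(\xi_1,\xi_2)$ with the following properties. Let $H=-\Delta-\delta^{-2}$, with Dirichlet conditions.
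\begin{enumerate}
\item $V={\rm span}\{\xi_1,\xi_2\}$ is invariant under $H$, and
$$\int(z\cdot\xi)\,H(z\cdot\xi)\,dm=2\eps xy.$$
The spectrum of $H$ on $V^\perp$ contains a negative number and does not meet a fixed interval $[-c_1,c_1]$, $c_1>0$.
\item The quotient of $\overline\Omega$ by the rotations in $\mathbf e$ (or $\overline\Omega$ itself, if $N=2$) has coordinates $(\alpha,\beta)\in M$ in which $\xi=e^te_\alpha\sin\beta$ and $dm=J\,d\alpha\,d\beta$. The functions $t$, $J$ and the coefficients of $H$ are smooth in $(\alpha,\beta,p,\eps)$. As $(\delta,\eps)\to0$, $t$ and $J$ converge to $t_p$ and $L^{-1}\varpi^2e^{2t_p}$, with all derivatives in $(\alpha,\beta,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the unit normal of $S$. For a smooth invariant function $W$ put
$$\Omega=\{Q+\delta(1+\delta^2W(Q))^{-1/2}\beta\,\mathbf n(Q):Q\in S,\ 0<\beta<\pi\}.$$
Transport functions to $S\times(0,\pi)$, multiplying by the square root of the Jacobian. The normal derivative is $(\delta^{-2}+W)^{1/2}\partial_\beta$, and the Jacobian of normal coordinates contributes a bounded potential after an integration by parts. So the quadratic form of $H$ becomes
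$$\delta^{-2}\int(u_\beta^2-u^2)+\mathfrak b_\delta(u),\qquad\mathfrak b_0(u)=\int|\nabla_Su|^2+Wu_\beta^2+W_Su^2.$$
Here $\mathfrak b_\delta$ is a form in $(u,\nabla u)$ with coefficients smooth up to $\delta=0$, and $W_S$ is an invariant function depending only on $S$.

As $\int(u_\beta^2-u^2)\geq0$, the operator $H+C$ is coercive on $H_0^1$, uniformly in $\delta$, for a large $C$. The singular term commutes with derivatives along $S$. The equation expresses $u_{\beta\beta}$ through the remaining derivatives, with bounded coefficients. Hence the usual proof of boundary regularity bounds $(H+C)^{-1}:W^{k,2}\to W^{k+2,2}$ uniformly in $\delta$. The same holds for its derivatives with respect to parameters in $W$.

If $(H+C)u_\delta$ converges weakly in $L^2$ as $\delta\to0$, every limit of $u_\delta$ satisfies $\int(u_\beta^2-u^2)=0$. So it has the form $u_0(Q)\sin\beta$, and testing with functions of this form identifies $u_0$. By compactness, $(H+C)^{-1}$ converges in norm to $(-\Delta_S+W_S+W+C)^{-1}$, composed with the projection onto such functions. By interpolation, it converges as an operator on every $W^{k,2}$, together with its derivatives in the parameters.

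Let $\Xi$ correspond to $t_p$, and take
$$W=W_{t_p}-W_S+a_1\Xi_1^2+a_2\Xi_1\Xi_2+a_3\Xi_2^2$$
with small $a_l$. By Lemma \ref{curve}(5), the spectral projection of $H$ for a small interval around $0$ has rank two. There is spectrum below that interval because $\Xi_1$ changes sign. Apply the projection to $\Xi\sin\beta$ and transport back to $\Omega$. After multiplication by constants, we get $\xi$ and $dm$ which converge to (\ref{limit}) when $\delta$ and the $a_l$ tend to $0$.

The limit of the symmetric matrix $(\int\xi_jH\xi_l\,dm)$ as $\delta\to0$ vanishes when $a_1=a_2=a_3=0$. Its derivative in these three parameters is a positive multiple of the Gram matrix of $\Xi_1^2,\Xi_1\Xi_2,\Xi_2^2$, which is invertible. The implicit function theorem gives $a_l(\delta,\eps,p)$ for which (1) holds. Finally $\xi/\sin\beta$ converges smoothly to $\Xi$. Taking its argument as the new coordinate $\alpha$ gives (2).
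\end{proof}

On such a domain, with $\eps>0$, we shall take
$$\lambda=\delta^{-2},\qquad f(s)=\lambda s+\eps g(s),\qquad g=G',\qquad\eps\,{\rm Lip}(g)\leq c_1/2.$$
By the contraction principle, for each $z$ there is a unique $u_z\in z\cdot\xi+V^\perp$ with $Hu_z-\eps g(u_z)\in V$. By uniqueness it is invariant. Its energy divided by $\eps$ is
\begin{equation}\label{red}
\Phi[G](z)=xy-\int\Big(G(u_z)-\tfrac12g(u_z)(u_z-z\cdot\xi)\Big)dm.
\end{equation}
Since $u_z$ is a critical point of the energy on $z\cdot\xi+V^\perp$,
\begin{equation}\label{var}
\nabla\Phi[G]=(y,x)-\int g(u_z)\xi\,dm,\qquad\frac d{ds}\Big|_{s=0}\Phi[G+s\tilde G]=-\int\tilde G(u_z)\,dm.
\end{equation}
Every solution of $\Delta u+f(u)=0$ in $H^1_0(\Omega)$ is $u_z$ for a critical point $z$ of $\Phi[G]$. By the \emph{limit problem} we mean the data (\ref{limit}) with $t=t_p$ and $u_z=z\cdot\xi$. For it, $\Phi[G]=xy-K[G]$.

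To restore (\ref{deg}) we shall adjust $p$ and the functions
$$G_\nu(s)=|s|^\nu v_\nu^\pm(\log|s|)\quad\mbox{for }\pm s>0,\qquad\nu\in\{2,\mu\}.$$
Here $v=(v_2^+,v_2^-,v_\mu^+,v_\mu^-):\T\to\real^4$, and $v^0$ corresponds to $G_2^0,G_\mu^0$. Let $|\cdot|_k$ denote the $C^k$ norm in $\tau$, or in $(\tau,\theta)$, also for functions with values in a Banach space. A quantity $A(v,p)$ is \emph{tame}, with loss $d$, if for small $|v-v^0|_d+|p|$ we have $|A|_k\leq C_k(1+|v|_{k+d})$ and
$$|A'\dot v|_k\leq C_k(|\dot v|_{k+d}+|v|_{k+d}|\dot v|_d),\quad|A''(\dot v,\dot v)|_k\leq C_k(|\dot v|_{k+d}+|v|_{k+d}|\dot v|_d)|\dot v|_d.$$
In these inequalities $p$ is counted among the components of $v$. Tameness is preserved, with a possibly larger loss, by products, differentiation, composition and the solution of nondegenerate implicit equations. This follows from the chain rule and the interpolation inequality
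\begin{equation}\label{interp}
|v|_{d+k}|\dot v|_{d+l}\leq C(|v|_d|\dot v|_{d+k+l}+|v|_{d+k+l}|\dot v|_d);
\end{equation}
see \cite[Part II]{hamilton}.

The function $G_2$ is not smooth at $0$, and the nodal set of $u_z$ moves with $z$. We overcome this by straightening the nodal set. Put
$$\cX=\{w\in W^{2,4}(M):\sin\beta\,D^3w\in L^4\},$$
$$[G]_k=|G(0)|+|G'(0)|+\max_{l\leq k}\,\sup_{s\neq0}|(s\partial_s)^lG''(s)|.$$

\begin{lemma}\label{hodo}
Fix $\delta$ and a bound for $[G]_4$. For small $\eps$ and $r\geq1$ there is $w=w(z)\in\cX$ such that
\begin{equation}\label{form}
u_z\circ\Theta=rUe^b,\quad\Theta(\alpha,\beta)=(\alpha+\theta+w\sin\alpha,\beta),\quad b=t\circ\Theta+w\cos\alpha,
\end{equation}
and $|w|_k\leq C_{\delta,k}\,\eps(1+[G]_{k+1})$. If $G=G_2$, then $w$ is periodic in $\tau$ and tame, with an absolute loss and with constants $C_{\delta,k}\,\eps$.
\end{lemma}

\begin{proof}
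For small $w\in\cX$, $\Theta$ is a $C^1$ diffeomorphism of $M$. Define $u$ by $u\circ\Theta=Ue^b$. We have $u=u_z/r$ if, for some $\ell\in\real^2$,
\begin{equation}\label{sys}
(Hu-\ell\cdot\xi)\circ\Theta=\eps r^{-1}g(rUe^b),\qquad\int(u-e_\theta\cdot\xi)\,\xi\,dm=0.
\end{equation}
The map $\Theta$ preserves $\beta$, and $u$ contains the factor $\sin\beta$. So $(Hu)\circ\Theta$ is an affine function of $\sin\beta\,D^2w$ whose coefficients are smooth in $(w,Dw)$ and in the other variables. Since $W^{1,4}(M)$ is an algebra, the left-hand sides of (\ref{sys}) define a smooth map from a neighbourhood of $0$ in $\cX\times\real^2$ to $W^{1,4}\times\real^2$. For $\eps=0$ it vanishes at $(w,\ell)=0$.

At $w=0$ the variation of $u$ is given by $\dot u\circ\Theta=e^{t\circ\Theta}\dot w\sin\beta$. By Hardy's inequality, multiplication by $\sin\beta$ is an isomorphism from $\cX$ onto $W^{3,4}\cap W_0^{1,4}$. For $\eps=0$ the kernel of $H$ is $V$. By elliptic regularity, the linearization of (\ref{sys}) in $(w,\ell)$ is therefore an isomorphism.

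The derivative of order $l$ of $b\mapsto r^{-1}g(rUe^b)$ is multiplication by $r^{-1}((s\partial_s)^lg)(rUe^b)$. Its norm in $W^{1,4}$ is at most $C[G]_l$, uniformly for $r\geq1$. Derivatives in $\tau$ have the same form. The implicit function theorem gives a solution $(w,\ell)=O(\eps)$.

Now differentiate (\ref{sys}) $k$ times in $(\tau,\theta)$ and, if $G=G_2$, at most twice in $(v,p)$. The highest derivative of $(w,\ell)$ appears under the invertible linearized operator. The other terms are bounded multilinear expressions in lower derivatives of $(w,\ell)$ and in at most one derivative of the nonlinearity, with orders distributed by the chain rule. Each contains a factor $\eps$, $(w,\ell)$, or a derivative of $(w,\ell)$. The estimates follow by induction on $k$ and interpolation as in (\ref{interp}).
\end{proof}

From now on $\eps=\eps(\delta)>0$ is so small that the quantities $C_{\delta,k}\,\eps$ tend to $0$ with $\delta$, for the finitely many $k$ that will be used. Let $u_z$ correspond to $G_2$, and define
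$$\Phi_2=\Phi[G_2],\qquad\Phi_\mu(z)=\int G_\mu(u_z)\,dm.$$
These functions have degrees $2$ and $\mu$. Put $\mathcal J=(J\circ\Theta)\det D\Theta$ and $\varphi=\tau+\log|U|+b$. For $q=(q^+,q^-):\T\to\real^2$, (\ref{form}) gives
\begin{equation}\label{change}
\int|u_z|^\nu q^\pm(\log|u_z|)\,dm=r^\nu\int_M|U|^\nu e^{\nu b}q^\pm(\varphi)\,\mathcal J\,d\alpha\,d\beta,
\end{equation}
where the sign is that of $u_z$ on the left and of $U$ on the right. The same change of variables applies to (\ref{red}). Hence $\Phi_2$ and $\Phi_\mu$ are tame, and they are close to $\Phi_2^0$ and $\Phi_\mu^0$. Since $\partial_\theta^3\Phi_2^0\neq0$ on $\Gamma$, the equation $\partial_\theta^2\Phi_2=0$ defines a periodic graph $\theta=\gamma(\tau)$ near $\Gamma$. For $\Phi$ of degree $\nu$ let
$$D_\gamma\Phi=e^{-\nu\tau}\Big(\frac d{d\tau}(\Phi|_\gamma),\ (\partial_\theta\Phi)|_\gamma\Big),$$
and define
$$\cF(v,p)=(-D_\gamma\Phi_2,\ D_\gamma\Phi_\mu-D_{\gamma^0}\Phi_\mu^0):\T\to\real^4.$$
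A function of positive degree which is constant on the graph vanishes there. So $\cF=0$ implies (\ref{deg}).

Let $\cL_\nu q$ be the result of applying $D_\gamma$ to (\ref{change}). Then, at $\theta=\gamma(\tau)$,
\begin{equation}\label{L}
\cL_\nu q=\int_M|U|^\nu\big((q^\pm)'(\varphi)\mathbf A+q^\pm(\varphi)\mathbf B\big),\qquad\mathbf A=e^{\nu b}\mathcal J\,(\dot\varphi,\varphi_\theta),
\end{equation}
where $\dot\varphi=\varphi_\tau+\gamma'\varphi_\theta$, and $\mathbf A,\mathbf B$ take values in $W^{1,4}$. By (\ref{var}),
\begin{equation}\label{dF}
\partial_v\cF\,\dot v=(\cL_2\dot v_2,\ \cL_\mu\dot v_\mu+\mathcal B\dot v_2)+\mathcal Q\dot v.
\end{equation}
Here $\mathcal B$ is the derivative of the last two components of $\cF$ in $v_2$. The term $\mathcal Q$ is the effect of the variation $\dot\gamma$ on the first two. This effect is $-(\frac d{d\tau}+2)(\dot\gamma\,e^{-2\tau}\partial_\theta\Phi_2|_\gamma)$ for the first component, and zero for the second, by the definition of $\gamma$.

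The quantities $b$, $\gamma$, $\Phi_\nu$, $\mathbf A$, $\mathbf B$, $\cF$ and their first derivatives in $\tau$ arise from $w$ and $v$ by a fixed list of operations. So they are tame with an \emph{absolute} loss $d\geq10$, and their constants are independent of $\delta$. In particular,
\begin{equation}\label{quad}
|\mathcal Q\dot v|_0\leq C|\cF|_1|\dot v|_d.
\end{equation}
At $(v^0,0)$ these quantities and their derivatives in $p$ converge, as $\delta\to0$, to those of the limit problem. Thus $\cF(v^0,0)\to0$. We set
$$D=2d,\qquad k_0=200D^2,\qquad k_*=k_0+D,$$
and work with smooth $v$ in the set $|v-v^0|_D+|p|\leq\rho$.

\begin{lemma}\label{linear}
Suppose that the absolute constant $\sigma_*$ is small enough. There are finite rank operators $\cE_\nu:C^0(\T;\real^2)\to C^\infty(\T;\real^2)$, independent of the functions $t_\iota$, with the following property. For small $\rho$ and $\delta$, the operator $\cL_\nu+\cE_\nu$ is invertible on $C^k(\T;\real^2)$ for $0\leq k\leq k_*$, and
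\begin{equation}\label{inv}
|(\cL_\nu+\cE_\nu)^{-1}q|_k\leq C(|q|_k+|v|_{k+d}|q|_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_j=I_j\times(0,\pi)$. In the limit problem at $(v^0,0)$ we have $\varphi=\tau+\psi(\alpha)+\log\sin\beta$, with $\psi$ as in Lemma \ref{curve}(4). The space $\cX$ embeds in $C^1(M)$, and in $C^{2,1/2}$ away from $\partial M$. So, for small $\rho$ and $\delta$, the function $\varphi$ has a unique critical point $Q_j$ in $M_j$, a nondegenerate maximum. In polar coordinates around $Q_j$, with radius $\ell$, we have $-\partial_\ell\varphi\geq c\,\ell/{\rm dist}(\cdot,\partial M_j)$. For $A\in W^{1,4}$ and scalar $q\in C^1(\T)$, integration by parts along the rays gives
\begin{equation}\label{rays}
\int_{M_j}|U|^\nu q'(\varphi)A=\Big(\frac{2\pi|U|^\nu A}{\sqrt{\det\nabla^2\varphi}}\,q(\varphi)\Big)(Q_j)+\int_{M_j}q(\varphi)A^\sharp,
\end{equation}
where
$$A^\sharp=-\frac1\ell\,\partial_\ell\Big(\frac{\ell|U|^\nu A}{\partial_\ell\varphi}\Big),\qquad|A^\sharp|\leq C\big(|A|\ell^{-3/2}+|\nabla A|\ell^{-1}+|A||\nabla^2b|\big).$$
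Thus $\|A^\sharp\|_{L^{5/4}}\leq C\|A\|_{W^{1,4}}$. By Vitali's theorem, $A^\sharp\in L^1$ depends continuously on $(b,A)\in\cX\times W^{1,4}$.

The image of the measure $A^\sharp\,d\alpha\,d\beta$ under $\varphi$ has a density in $L^1(\T)$, which also depends continuously on $(b,A)$. To see this, approximate $A^\sharp$ in $L^1$ by continuous functions supported away from $Q_j$ and $\partial M_j$, and take $\varphi$ as the variable on each ray. As $\tau$ varies, the last term of (\ref{rays}) is therefore an integral operator with kernel in $C(\T;L^1(\T))$. It is compact on $C^0$ and depends continuously, in norm, on the data.

Differentiate (\ref{L}) $k$ times. The leading integrand is $|U|^\nu(q^\pm)^{(k+1)}(\varphi)\dot\varphi^k\mathbf A$. The others contain $(q^\pm)^{(l)}(\varphi)$, $l\leq k$, with amplitudes bounded in $W^{1,4}$ by $C(1+|v|_{d+k-l})$. Applying (\ref{rays}) and interpolation, we get
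\begin{equation}\label{split}
(\cL_\nu q)^{(k)}=(\mathcal P_k+\mathcal K_k)q^{(k)}+\mathcal S_kq,\qquad|\mathcal S_kq|_0\leq C(|q|_{k-1}+|v|_{k+d}|q|_0).
\end{equation}
Here $\mathcal K_k$ is an integral operator of the kind just described. For $k=0$ the term with $\mathbf B$ is included in $\mathcal K_0$, and $\mathcal S_0=0$. The principal part is
$$\mathcal P_kq=\sum_{j=0}^{2L-1}\mathbf c_j\,(\varphi_j')^k\,q^\pm\circ\varphi_j,\qquad\varphi_j(\tau)=\varphi(\tau,Q_j(\tau)),$$
with the sign $(-1)^j$ and with coefficients $\mathbf c_j(\tau)\in\real^2$ given by (\ref{rays}).

In the limit problem at $(v^0,0)$,
$$\varphi_j'=1+(\gamma^0)'\tan\alpha_j\in[\tfrac12,\tfrac32],\qquad\mathbf c_j=L^{-1}w_j\,|\psi''(\alpha_j)|^{-1/2}(\varphi_j',\tan\alpha_j),$$
where $w_j$ lies between two positive absolute constants. Thus each $\varphi_j$ is a diffeomorphism of $\T$. The vectors $(\varphi_j',\tan\alpha_j)$, $j=0,1$, have determinant $\tan\alpha_1-\tan\alpha_0>1/5$. So the terms $j=0,1$ form an invertible operator on $C^0$, with inverse of norm at most $C2^kL$. The other terms have total norm at most $C2^k\sigma_*/L$. Both constants $C$ are absolute. We fix $\sigma_*$ so that $C^24^{k_*}\sigma_*<1/2$. Then, for small $\rho$ and $\delta$, the operators $\mathcal P_k$, $k\leq k_*$, have uniformly bounded inverses on $C^0$.

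The map $(\frac d{d\tau}+1)^k:C^k\to C^0$ is an isomorphism. By (\ref{split}), it conjugates $\cL_\nu$ to a compact perturbation of $\mathcal P_k$. Hence $\cL_\nu$ is Fredholm of index zero on $C^k$. Choose $\cE_\nu$, of finite rank and with smooth range, so that $\cL_\nu+\cE_\nu$ is invertible on $C^0$ for the limit problem at $(v^0,0)$.

As $\rho,\delta\to0$, the operators $\mathcal P_0^{-1}$ converge strongly and the compact operators $\mathcal K_0$ converge in norm. So $\mathcal P_0^{-1}(\mathcal K_0+\cE_\nu)$ converges in norm. This proves the lemma for $k=0$. For $k\geq1$ the operator is injective and of index zero, hence invertible. Moreover $\mathcal K_k$ is as close as we wish to a fixed operator with smooth kernel. For any prescribed $c>0$ we thus have $|\mathcal K_kq^{(k)}|_0\leq c|q|_k+C|q|_0$. Now (\ref{split}) and interpolation give
$$|q|_k\leq C\big(|(\cL_\nu+\cE_\nu)q|_k+(1+|v|_{k+d})|q|_0\big).$$
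Together with the case $k=0$, this is (\ref{inv}).
\end{proof}

The operators $\cE_\nu$ will be produced by deformations of the domain.

\begin{lemma}\label{nash}
The functions $t_\iota$ can be chosen so that, for small $\delta$, the equation $\cF(v,p)=0$ has a solution with $v\in C^D$, and $|v-v^0|_D+|p|\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Consider the limit problem at $(v^0,0)$. By Lemma \ref{curve}(2), a variation of $t$ can change $r^{-2}\Phi_2$ and $r^{-\mu}\Phi_\mu$ by arbitrary trigonometric polynomials in $X$ of order three and mean value zero, with coefficients smooth in $Y$. Four such polynomials are
$$2Y\cos X-\cos2X,\qquad\sin X,\qquad Y-\cos X-\phi^0,\qquad(Y-\cos X)\sin X.$$
On $\Gamma$ the first two equal $1$ and $\sin X$. The last two vanish there and have $Y$-derivatives $1$ and $\sin X$. A smooth even function is a smooth function of the square of its variable \cite{wh2}. So every smooth $2\pi$-periodic function has the form $A_1(\cos X)+A_2(\cos X)\sin X$ with smooth $A_1,A_2$. Therefore the variations of $\Phi_\nu$ and $\partial_\theta\Phi_\nu$ on $\Gamma$ can be prescribed freely. The operator $\frac d{d\tau}+\nu$ is invertible on smooth periodic functions. Choosing first the variation of $\Phi_2$, which determines $\dot\gamma$, and then that of $\Phi_\mu$, we can give $\cF$ any smooth variation.

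Write $\cE_2\oplus\cE_\mu=\sum_\iota\ell_\iota(\cdot)\mathbf f_\iota$, with $\ell_\iota\in(C^0)^*$ and smooth $\mathbf f_\iota$. Choose $t_\iota$ so that $\partial_{p_\iota}\cF=\mathbf f_\iota$ in the limit problem. Impose $p_\iota=\ell_\iota(v-v^0)$ and call the resulting map $\cF(v)$. By (\ref{dF}),
$$(\cF'(v)-\mathcal Q)\dot v=\begin{pmatrix}\cL_2+\cE_2&0\\ \mathcal B&\cL_\mu+\cE_\mu\end{pmatrix}\dot v+\sum_\iota\ell_\iota(\dot v)(\partial_{p_\iota}\cF-\mathbf f_\iota).$$
Lemma \ref{linear} inverts the triangular operator, boundedly from $C^d$ to $C^0$. The last sum has finite rank and, for small $\rho$ and $\delta$, small norm from $C^0$ to $C^d$. So the equation $(\cF'(v)-\mathcal Q)\dot v=-\cF(v)$ can be solved by a Neumann series. By (\ref{inv}) and the tame estimates for $\mathcal B$ and $\partial_p\cF$,
\begin{equation}\label{step}
|\dot v|_k\leq C\big(|\cF(v)|_{k+D}+|v|_{k+D}|\cF(v)|_D\big),\qquad k\leq k_0.
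\end{equation}

Let $S_\Lambda$ be the usual smoothing operators on $\T$, with $|S_\Lambda q|_{k+l}\leq C\Lambda^l|q|_k$ and $|q-S_\Lambda q|_k\leq C\Lambda^{-l}|q|_{k+l}$. Take $\Lambda_0$ large and define
$$\Lambda_{j+1}=\Lambda_j^{3/2},\qquad v^{j+1}=v^j+S_{\Lambda_j}\dot v^j,$$
where $\dot v^j$ is the solution just found at $v=v^j$. We claim that the iterates stay in the working neighbourhood and that
\begin{equation}\label{ind}
|\cF(v^j)|_0\leq\Lambda_j^{-1},\qquad1+|v^j|_{k_0+2D}\leq\Lambda_j^{6D}.
\end{equation}
This holds for $j=0$ if $\delta$ is small. Assume it up to $j$. Tameness gives $|\cF(v^j)|_{k_0+D}\leq C\Lambda_j^{6D}$. Interpolating with the exponent $2D/k_0=1/(100D)$, we get
$$|\cF(v^j)|_{2D}\leq C\Lambda_j^{-0.93},\qquad|v^j|_{2D}\leq C\Lambda_j^{0.06}.$$
By (\ref{step}), $|\dot v^j|_D\leq C\Lambda_j^{-0.87}$ and $|\dot v^j|_{k_0}\leq C\Lambda_j^{6D}$. Hence $|v^{j+1}-v^0|_D\leq C\Lambda_0^{-0.87}$ and
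$$1+|v^{j+1}|_{k_0+2D}\leq C\Lambda_j^{8D}\leq\Lambda_{j+1}^{6D}.$$
By Taylor's formula and (\ref{quad}),
\begin{align*}
|\cF(v^{j+1})|_0&\leq C\big(|\dot v^j|_D^2+|\cF(v^j)|_1|\dot v^j|_D+|\dot v^j-S_{\Lambda_j}\dot v^j|_D\big)\\
&\leq C\big(\Lambda_j^{-1.74}+\Lambda_j^{7D-k_0}\big)\leq\Lambda_{j+1}^{-1}.
\end{align*}
This proves (\ref{ind}). The sequence converges in $C^D$ to a zero of $\cF$, at distance at most $C\Lambda_0^{-0.87}$ from $v^0$. The constants do not depend on $\delta$, so we may let $\Lambda_0\to\infty$ as $\delta\to0$.
\end{proof}

We can now conclude. Take $(v,p)$ from Lemma \ref{nash} and the corresponding domain. Let $\chi$ be a smooth function vanishing near $0$ and equal to $1$ for $|s|\geq1$. By Whitney's approximation theorem \cite{wh1}, there is a real analytic function $G$ whose difference from
$$G^\flat+\chi\,(G_2-G_2^0+G_\mu-G_\mu^0)$$
is bounded by $\delta e^{-|s|}$, together with its derivatives up to order $D\geq20$. Uniformly in $\delta$, the quantity $[G]_{14}$ is bounded, and $\tilde G=G-G_2$ satisfies
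$$|\tilde G-G_\mu|\leq C(1+|s|)^{-5/3},\qquad|\tilde G'|\leq C(1+|s|)^{-2/3},\qquad{\rm Lip}(\tilde G')\leq C.$$

We estimate $\cR=\Phi[G]-\Phi_2+\Phi_\mu$. For $0\leq s\leq1$, let $u^s$ be the function $u_z$ associated with $G_2+s\tilde G$. The contraction estimate gives $\|u^s-u^0\|_{L^2}\leq C\|\tilde G'(u^0)\|_{L^2}$. By (\ref{var}), (\ref{form}) and (\ref{small}), for $r\geq2$,
\begin{align*}
|\cR|&=\Big|\int_0^1\!\!\int\big(\tilde G(u^s)-G_\mu(u^0)\big)\,dm\,ds\Big|\\
&\leq C\int|\tilde G'(u^0)|^2dm+\int|(\tilde G-G_\mu)(u^0)|\,dm\leq Cr^{-1}\log r.
\end{align*}
By Lemma \ref{hodo} and (\ref{red}), the derivatives of $\cR$ in $(\tau,\theta)$ up to order $13$ are $O(r^2)$. Interpolation on rectangles of unit length in $\tau$ bounds the first derivatives by $C(r^{-1}\log r)^{12/13}r^{2/13}\leq Cr^{-3/4}$. That is, $|\nabla\cR|\leq Cr^{-7/4}$, uniformly in $\delta$.

Suppose that $\Phi[G]$ has a critical point $z_\delta$ for a sequence $\delta\to0$. For the potential $G$ we have $\|u_z-z\cdot\xi\|_{L^2}\leq C\eps(1+r)$. So (\ref{var}) gives, uniformly in $\real^2$,
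$$\nabla\Phi[G]=\nabla(xy-K[G^\flat])+o(1)(1+r).$$
By Lemma \ref{flat}, $|z_\delta|\to\infty$. The right-hand side is $\nabla\Phi_2^0+o(r)$ along $z_\delta$, so $z_\delta\in\Sigma$ for small $\delta$. This contradicts Lemma \ref{far}. Assertion (3) of the theorem follows.

By Lemma \ref{thin} and (\ref{gram}), which persists for small $\delta$, the eigenvalues of $H$ on $V$ are $O(\eps)$. One is at most $-\eps/C_1$ and the other is at least $\eps/C_1$. They are $\lambda_n-\lambda$ and $\lambda_{n+1}-\lambda$ for some $n\geq2$, and all other eigenvalues of $-\Delta$ are at distance at least $c_1$ from $\lambda$. As $|f'-\lambda|\leq C\eps$, we obtain (1). Finally, for small $\delta$,
$$\limsup_{|s|\to\infty}\Big|\frac{2F(s)}{s^2}-\lambda\Big|=2\eps\max|v_2^\pm|\leq8\eps\omega^{-1/4}\leq\frac{\kappa\eps}{C_1}.$$
This is (2), and Theorem \ref{main} is proved.
\end{proof}

\begin{remark}
The derivative $f'$ crosses only two eigenvalues, and this number cannot be lowered. If a Lipschitz function $f$ satisfies (\ref{D}) and $\sup f'<\lambda_{n+1}$, one finds a solution by minimizing the energy over the higher modes and then maximizing over the lower ones (\cite{dolph}, \cite{castro}). If $\inf f'>\lambda_n$, one proceeds in the opposite order.
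\end{remark}

\begin{remark}
The domain, a thin annulus if $N=2$, and the index $n$ are produced by the construction. The theorem does not decide whether (\ref{D}) suffices on balls or on convex domains. It also leaves open the Neumann problem for $N\geq2$, since Lemma \ref{linear} uses the transversal profile $\sin\beta$.
\end{remark}

\section{Dolph's condition and existence of solutions}

The restriction $N\geq2$ in Theorem \ref{main} is necessary. On an interval, Abel's identity shows that (\ref{D}) controls an average of the time map. The time map method is classical (see \cite{diz} and \cite{fonda} for related results on the periodic problem), and we include the argument for comparison.

\begin{theorem}\label{one}
Let $f$ be locally Lipschitz, with
$$0<\liminf_{|s|\to\infty}f(s)/s\leq\limsup_{|s|\to\infty}f(s)/s<\infty.$$
Assume (\ref{D}) with $\lambda_n=n^2$, $\lambda_{n+1}=(n+1)^2$, $n\geq1$. Then, for every $h\in L^1(0,\pi)$, the equation $u''+f(u)+h=0$ has a solution with $u(0)=u(\pi)=0$ and a solution with $u'(0)=u'(\pi)=0$.
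\end{theorem}

\begin{proof}
Modify $f$ on a bounded interval to obtain $f_1$ with $cs^2\leq sf_1(s)\leq Cs^2$. Its primitive $F_1$ also satisfies (\ref{D}). For $a>0$ let $s_-(a)<0<s_+(a)$ solve $2F_1(s)=a^2$, and put
$$T_\pm(a)=\Big|\int_0^{s_\pm(a)}\frac{ds}{\sqrt{a^2-2F_1(s)}}\Big|.$$
These functions are bounded, and Fubini's theorem gives
\begin{equation}\label{abel}
\int_0^AT_\pm(a)\frac{a\,da}{A\sqrt{A^2-a^2}}=\frac{\pi|s_\pm(A)|}{2A}.
\end{equation}
By (\ref{D}), for large $A$ this average stays in a compact subset of $(\frac\pi{2n+2},\frac\pi{2n})$.

Along a solution of the original equation, $E=(u'^2+2F_1(u))^{1/2}$ satisfies $|E'|\leq|h|+C$. So $E=a+O(1)$ if $E(0)=a$. As $a\to\infty$, each quarter turn in the phase plane takes time $T_\pm(a)+o(1)$, according to the sign of $u$. Indeed, fix a small $\sigma>0$. Where $|u'|\geq\sigma a$, the quotient of $|u'|$ and $(a^2-2F_1(u))^{1/2}$ tends to $1$. Where $|u'|\leq2\sigma a$ we have $|f(u)|\geq ca$, so this region is crossed in time $O(\sigma)+o(1)$, with or without $h$.

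Suppose that the boundary value problem has no solution. The boundary condition at $0$ defines two half-lines in the phase plane. For solutions starting on one of them, the angle covered in $[0,\pi]$ lies in an interval $(m\pi,(m+1)\pi)$. By continuity, $m$ is independent of $a$ for large $a$. Thus the sum of the first $2m$ quarter times is at most $\pi+o(1)$, and the sum of the first $2m+2$ is at least $\pi-o(1)$. Averaging these inequalities by (\ref{abel}) gives $m<n+1$ and $m+1>n$.

Hence $m=n$ for both half-lines. It follows that $u(\pi)$ in the Dirichlet case, or $u'(\pi)$ in the Neumann case, has opposite signs for large data on the two half-lines. By continuity it vanishes for some initial datum, a contradiction.
\end{proof}

\medskip

{\bf Final remark on potentials with a limit.}

The number $\kappa$ in Theorem \ref{main} cannot be zero. Suppose that $f$ is continuous with linear growth and that $2F(s)/s^2\to\lambda\in(\lambda_n,\lambda_{n+1})$. The following compactness argument, for which we claim no novelty, solves (\ref{P}) for every $h\in L^2(\Omega)$.

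The saddle geometry gives a Palais--Smale sequence $u_j$ with bounded energy (see \cite{rab}), and it suffices to show that this sequence is bounded. Suppose that $\rho_j=\|u_j\|_{H_0^1}\to\infty$. Along a subsequence, $f(u_j)/\rho_j\rightharpoonup g$ in $L^2$ and $u_j/\rho_j\to u\neq0$ in $H_0^1$, with $-\Delta u=g$. Moreover $F(u_j)/\rho_j^2\to\lambda u^2/2$ in $L^1$. Taking gradients, we find $g=\lambda u$ a.e. on $\{\nabla u\neq0\}$. On the complement $g=0$ a.e., since $u\in H^2_{\rm loc}$. The bound on the energy gives
$$\lambda\int_\Omega u^2=\int_\Omega|\nabla u|^2=\int_\Omega gu=\lambda\int_{\{\nabla u\neq0\}}u^2.$$
So $u=0$ a.e. on $\{\nabla u=0\}$, and $-\Delta u=\lambda u$ in $\Omega$. This is impossible because $\lambda$ is not an eigenvalue.

\end{document}
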